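\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=(\roman*),itemsep=2pt,topsep=4pt}

\title{Counting Endorsements:\\ Consensus and Its Speed without an Ordered Record}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Public opinion is usually reported as a count of endorsements. We study
sequential Bayesian learning from such counts, where public beliefs are no
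longer a martingale. We show that a herd forms almost surely whenever
individuals see each count pass an infinite sequence of milestones, however
sparse, and whatever else they observe. The result allows any state space and
finitely many actions, subject to a condition excluding ties. The terminal
belief is a cascade belief, so the herd is correct under the same condition as
with an ordered record. Without overshooting, exact counts also leave the
probability and reliability of a consensus unchanged. Speed is not preserved.
For Laplace log-likelihood ratios we find the exact exponent at which errors
vanish. It is less than half the exponent of the ordered record, and discarding
the order can make the expected number of mistakes infinite.
\end{abstract}

\section{Introduction}\label{sec:intro}
A count says how many people have taken a side, but not who they were or when
they acted. A petition reports its signatures, a seller reports units sold, and
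a platform reports that a post has ``10K'' likes. Someone deciding which account
of an event to endorse typically sees figures of this kind, together with the
choices of a few acquaintances. Does such a society reach a consensus, and can
the consensus be trusted?

The theory of herding answers these questions for a society that sees the
ordered list of all past actions \citep{SS2000}. \citet{GHS2026} use that theory
to study moral inversion, a consensus on a false account whose endorsement
carries an expressive reward. The theory rests on two facts. Public beliefs form
a martingale and so converge, and a dissent visibly overturns the public belief,
so dissent must eventually stop.

Neither fact survives counting. Records with different meanings are pooled into
one tally, and an individual cannot tell what her predecessor did. It may even
be optimal to follow the minority \citep{CH2009}. Nor is it enough that beliefs
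become accurate. An individual who sees only her predecessor learns the state in
probability when signals are unbounded \citep{ADLO2011}, yet actions in that
setting never settle \citep{CK2004}.

Our main result is that counts nevertheless produce a consensus, and that very
coarse counts suffice. Fix any infinite set of milestones, such as the powers of
ten, and let individuals see which milestones each count has passed. They may
have arbitrary additional information. Then a herd forms almost surely, and the
belief justified by the final display is one at which private signals have no
value. The proof uses no martingale. It adds up individuals' incentive
constraints by their rank among those who took the same action.

This settles when the consensus is correct. If every cascade belief identifies
an optimal action, only finitely many individuals err. If signals are bounded, a
false consensus has positive probability on every observation network, including
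networks that learn perfectly when no count is published. For the model of
\citet{GHS2026}, we show that their benchmark reliability is a lower bound under
every such observation structure. With exact counts alone, their benchmark
formulas and their comparison of large payoff changes continue to hold.

Finally, we ask what is lost with the order, and the answer is time. If strong
signals have polynomial tails, errors under exact counts still vanish
polynomially. We find the exact rate for a family of signals that contains every
tail exponent $\gamma$. With the ordered record the error probability is of
order $t^{-1/\gamma}$. With counts it is of order $t^{-\beta}$, where $\beta$
solves an explicit equation and $\beta<1/(2\gamma)$. Up to constants, counts
need more than $t^2$ individuals to match what the record achieves with $t$.

Two limitations should be noted. Preferences, including any expressive payoff,
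are common to all individuals. And while the consensus theorem is general, the
exact exponent is established only for the family just mentioned.

\paragraph{Related literature}
The model is that of \citet{Banerjee1992}, \citet{BHW1992}, and \citet{SS2000},
extended to many states by \citet{AMF2021}. The closest predecessors are
\citet{CH2009}, who introduce exact tallies in a binary model with differentially
informed individuals, and \citet{HSW2012}, who study aggregate purchases of a
search good and compute herd probabilities when beliefs cannot jump into a
cascade. Our reliability formula follows the logic of the latter paper and of
\citet{GHS2026}, from whom we also take the overshoot factor. We are not aware of
an earlier almost-sure herding theorem for counts with general signals, for
coarsened counts, or for counts combined with other observations.

Work on partial observation mostly establishes convergence in probability,
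through an improvement principle. See \citet{BF2004} and \citet{SS2020} for
unordered samples, and \citet{ADLO2011}, \citet{LS2015}, and \citet{KLLR2024} for
networks. We borrow from this work the comparison with an individual who imitates
a random predecessor, and from \citet{KLLR2024} the condition that characterizes
learning. \citet{Xu2025} studies learning in probability from coarse signals
about past cohorts. \citet{Larson2015} studies average actions in a Gaussian
model, and \citet{AMMO2022} study summary statistics of reviews, which report
experiences as well as choices.

The speed of learning from the ordered record is studied by \citet{HMT2018} and
\citet{RV2019}. The latter characterize when the expected number of mistakes is
finite. \citet{BHJ2026} show, for regular tails, that no disclosure policy makes
this number finite if the full record does not. We show that the most common form
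of disclosure can make it infinite. Our exponent is a Malthusian parameter, an
idea familiar from branching and fragmentation processes \citep{JN2008}.

\paragraph{Organization}
Section~\ref{sec:model} sets out the model, and Section~\ref{sec:consensus} gives
the consensus theorem and its limits. Section~\ref{sec:reliability} concerns
reliability and Section~\ref{sec:speed} speed. Section~\ref{sec:conclusion}
concludes. Proofs are collected in the appendix.

\section{Model}\label{sec:model}
A state $\theta$ is drawn from a common prior on a measurable space $\Theta$.
Individuals $t=1,2,\ldots$ choose in turn from a finite set $A$. Each receives
$u(a_t,\theta)$, where $u$ is bounded and measurable and may include an
expressive payoff. Individual $t$ has a private signal $x_t\in S$. Given
$\theta$, it has law $F_\theta$ and is independent of all earlier signals and
actions. We write $\PP_\theta$ for probabilities conditional on the state.

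\paragraph{Inference from counts}
Let $N_t(a)$ be the number of the first $t$ individuals who chose $a$. A
\emph{counter} is a list of integer milestones $0=K_0<K_1<K_2<\cdots$, and its
\emph{display} is
\[
D_t(a)=\max\{m:K_m\le N_t(a)\},\qquad a\in A.
\]
The counter is \emph{unbounded} if the list is infinite. The \emph{exact tally}
is the case $K_m=m$.

Individual $t$ knows $t$ and observes $D_{t-1}$, $x_t$, and \emph{side
information} $Y_t$. The latter is an arbitrary random variable, and includes any
device she uses to break ties. In an equilibrium, each $a_t$ maximizes
$\EE[u(a,\theta)\mid D_{t-1},x_t,Y_t]$. We say that side information \emph{comes
from a network} if $Y_t$ is a function of $(a_1,\ldots,a_{t-1},\omega)$, where
$\omega$ is independent of the state and the signals. This covers deterministic
networks, random samples, correlated neighborhoods, and the full record. By
``exact tally alone'' we mean that there is no side information.

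\subsection{Herds and outcomes}
A \emph{herd on $a$} occurs if $a_t=a$ for all large $t$. A belief $\mu$ is a
\emph{cascade belief for $a$} if no use of a private signal improves on $a$, that
is, if
\begin{equation}\label{eq:cascade}
\iint\bigl[u(s(x),\theta)-u(a,\theta)\bigr]F_\theta(dx)\,\mu(d\theta)\le0
\quad\text{for every measurable }s:S\to A.
\end{equation}
Following \citet{KLLR2024}, $\mu$ has \emph{adequate knowledge} if some action is
optimal in $\mu$-almost every state.

Some restriction on ties is needed for herding even with the full record, as the
example of two identical actions shows.
\begin{assumption}[No ties]\label{ass:ties}
No belief is a cascade belief for two different actions.
\end{assumption}
The assumption holds if $\Theta$ is finite, the laws $F_\theta$ are linearly
independent, and no two actions pay the same in any state. Indeed, if $\mu$ is a
cascade belief for $a$ and $a'$, applying \eqref{eq:cascade} to rules with values
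in $\{a,a'\}$ gives $\sum_\theta\mu(\theta)[u(a,\theta)-u(a',\theta)]F_\theta=0$.

Each $D_t(a)$ is nondecreasing. The \emph{final display} $Z=\lim_tD_t$ takes
values in the countable set $(\mathbb N\cup\{\infty\})^A$. The \emph{terminal
belief} $X$ is the conditional law of $\theta$ given $Z$.

\paragraph{The binary model}
Our leading case is the model of \citet{GHS2026}. Here $\Theta=A=\{H,L\}$, the
prior of $H$ is $\rho\in(0,1)$, and
\[
u(a,\theta)=\ind\{a=\theta\}+v\ind\{a=L\},\qquad 0\le v<1.
\]
The laws $F_H\ne F_L$ are mutually absolutely continuous, with likelihood ratio
$\lambda=dF_H/dF_L$, so Assumption~\ref{ass:ties} holds. An individual endorses
$H$ when her posterior odds are at least $k=k(v)=(1+v)/(1-v)$. Signals are
\emph{unbounded} if $\log\lambda$ is essentially unbounded above and below. We
identify a belief with the probability of $H$. Writing $\mathcal L$ and
$\mathcal H$ for the two herds, the probability of a false favored consensus and
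the reliability of that consensus are
\[
e_H(v)=\PP_H(\mathcal L)\qquad\text{and}\qquad C_L(v)=\PP(\theta=L\mid\mathcal L).
\]

\section{Consensus from counts}\label{sec:consensus}
\subsection{Unbounded counters}
Our first result holds for every prior, every signal structure, and all side
information.

\begin{theorem}\label{thm:consensus}
Suppose the counter is unbounded. In every equilibrium, almost surely, the
terminal belief is a cascade belief for each action that is chosen infinitely
often. Consequently:
\begin{enumerate}
\item Under Assumption~\ref{ass:ties}, a herd forms almost surely.
\item If every cascade belief has adequate knowledge, then almost surely only
finitely many individuals choose an action that is suboptimal in the true state.
\end{enumerate}
\end{theorem}

To see the idea, take the exact tally. The individual who would be the $m$th to
choose $a'$ knows this. So $a'$ is optimal given that she chooses it, and
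therefore given that \emph{someone} is the $m$th to choose it. As $m$ grows, this
event shrinks to the event that $a'$ is chosen infinitely often. Refining the
argument shows that, given the final display, all actions chosen infinitely often
are optimal and hence equally good.

The same accounting limits how much individuals gain, on average, over always
choosing one of these actions. The first $t$ individuals have ranks at most $t$,
and the gain attached to a high rank is close to zero. But a late individual
nearly knows the final display. If her private signal had value at the terminal
belief, she could secure a gain bounded away from zero. Hence it has none. With
sparse milestones, blocks of ranks take the place of single ranks.

The condition in part (ii) is the one that \citet{KLLR2024} show to be necessary
and sufficient for learning in expectation from every prior. A counter upgrades
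this to finitely many mistakes. In the binary model the condition says that
signals are unbounded. With bounded signals, forcing a consensus has a cost.

\begin{corollary}\label{cor:bounded}
Suppose that $\Theta$ is finite, the prior has full support, the likelihood
ratios between all states are bounded, and Assumption~\ref{ass:ties} holds. Let
the counter be unbounded and let side information come from a network. Then a
herd that has positive probability in one state has positive probability in every
state. Unless some action is optimal in every state, an incorrect herd therefore
has positive probability.
\end{corollary}

\citet{ADLO2011} and \citet{Sugano2026} construct networks on which bounded
signals lead to correct learning. Publishing any unbounded counter destroys
learning on all of them.

\subsection{Displays that fail}
Theorem~\ref{thm:consensus} needs no precision from the counter, but it does need
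the counter to keep running. It also does not extend to rounded percentages.

\begin{proposition}\label{prop:fail}
Consider the binary model with unbounded signals and no side information.
\begin{enumerate}
\item If there are finitely many milestones, then with positive probability both
actions are chosen infinitely often.
\item If individuals instead see only the share of $H$ endorsements, rounded to
the nearest multiple of $1/M$ for a fixed integer $M$, then $\PP(a_t\ne\theta)$
does not converge to zero.
\end{enumerate}
\end{proposition}

Thus, in this setting, a counter guarantees a consensus if and only if it is
unbounded. Reporting orders of magnitude leads to the truth, whereas reporting
percentages to ten decimal places does not. Rare dissent eventually reaches the
next milestone, but it need never move a percentage. See \citet{Xu2025} for
related failures of learning from coarse signals.

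\section{The reliability of a counted consensus}\label{sec:reliability}
In this section we take the binary model under the assumptions of
\citet{GHS2026}. The likelihood ratio is atomless with essential range endpoints
$1/R$ and $R$, and its law under $H$ is the law of $1/\lambda$ under $L$. The
cascade beliefs for $L$ are those at or below $b$, and the cascade beliefs for
$H$ are those at or above $d$, where
\[
b=\frac{k}{R+k},\qquad d=\frac{kR}{1+kR}.
\]
We consider payoffs with $b<\rho<d$. The overshoot factor is
\[
\kappa=\frac1R\sup_{1/R\le c<R}\frac{\EE_L[\lambda\mid\lambda\ge c]}{c}\ \ge1 .
\]
\citet{GHS2026} show that $\kappa=1$ when private beliefs are single-peaked.

\begin{theorem}\label{thm:reliability}
\leavevmode
\begin{enumerate}
\item With any unbounded counter and any side information, both herds have
positive probability and $C_L(v)\ge1-b$.
\item With the exact tally alone, the public belief converges almost surely to
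$X$. The terminal odds lie in $[k/(\kappa R),k/R]$ on $\mathcal L$ and in
$[kR,k\kappa R]$ on $\mathcal H$. If $\kappa=1$, then
\[
C_L(v)=1-b\qquad\text{and}\qquad e_H(v)=\frac{b(d-\rho)}{\rho(d-b)},
\]
exactly as with the ordered record. For any $\kappa$, if
$k(v_2)/k(v_1)\ge\kappa$, then $e_H(v_2)\ge e_H(v_1)$ and $C_L(v_2)\le C_L(v_1)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:consensus} places the terminal belief in a cascade region.
Pooling records averages their beliefs, so it cannot carry a belief deeper into
that region than a single endorsement can. Without overshooting, the terminal
belief is therefore pinned to a boundary. The order of endorsements then has no
effect on how often moral inversion occurs.

\section{The speed of learning without order}\label{sec:speed}
We now take the binary model with unbounded signals and the exact tally alone.
The consensus is correct by Theorem~\ref{thm:consensus}, and the question is how
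long it takes. When strong signals are not too rare, the rate is polynomial.

\begin{proposition}\label{prop:poly}
Suppose there are $c_0,\gamma>0$ such that $\PP_H(\lambda\ge c)$ and
$\PP_L(\lambda\le1/c)$ are at least $c_0c^{-\gamma}$ for all $c\ge1$. Then
$\PP(a_t\ne\theta)=O(t^{-\beta})$ for some $\beta>0$.
\end{proposition}

To find the exponent, we consider the \emph{Laplace experiment} with parameter
$\gamma>0$. Let $p=(1+\gamma)/(1+2\gamma)$ and $q=1-p$. For $c\ge1$,
\begin{equation}\label{eq:laplace}
\PP_H(\lambda\ge c)=\PP_L(\lambda\le1/c)=p\,c^{-\gamma},\qquad
\PP_L(\lambda\ge c)=\PP_H(\lambda\le1/c)=q\,c^{-1-\gamma}.
\end{equation}
Thus $\log\lambda$ has a two-sided exponential density in each state, and a
smaller $\gamma$ makes strong evidence more common. We write $\asymp$ when the
ratio of two quantities is bounded above and away from zero.

\begin{theorem}\label{thm:speed}
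Fix the Laplace experiment with any $\gamma>0$, any prior, and any $v\in[0,1)$.
With the ordered record, $\PP(a_t\ne\theta)\asymp t^{-1/\gamma}$. With the exact
tally alone,
\[
\PP(a_t\ne\theta)\asymp t^{-\beta},\qquad \beta=\frac1\alpha-1,
\]
where $\alpha$ is the unique root in $(\gamma/(1+\gamma),1)$ of
\begin{equation}\label{eq:alpha}
\alpha(1+2\gamma)\int_0^1z^{-(1+\gamma)(1-\alpha)}(1+\gamma-\gamma z)^{-1-\alpha}\,dz=2.
\end{equation}
Moreover, $0<\beta<1/(2\gamma)$.
\end{theorem}

The rate for the ordered record is included only for comparison. Solving
\eqref{eq:alpha} numerically gives the following exponents.
\begin{center}
\begin{tabular}{lcccc}\toprule
$\gamma$ & $1/4$ & $1/2$ & $1$ & $2$\\\midrule
Ordered record & $4$ & $2$ & $1$ & $0.5$\\
Exact tally & $1.67$ & $0.75$ & $0.32$ & $0.14$\\\bottomrule
\end{tabular}
\end{center}

In the ordered record, one dissent overturns a false consensus. In the tally, a
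late dissent from a false consensus looks like an early mistake on the way to a
correct one. The dissent is absorbed, and another is needed. The slower learning
is, the more plausible a large number of early mistakes becomes, and the more
dissents can be absorbed. Equation~\eqref{eq:alpha} is the fixed point of this
feedback.

For signals with tail exponent $\gamma$, \citet{RV2019} show that the expected
number of mistakes is finite exactly when $\gamma<1$. This holds both for the
ordered record and when each individual sees only her immediate predecessor. By
Theorem~\ref{thm:speed}, their criterion fails for counts. For
$1/2\le\gamma<1$, the expected number of mistakes is finite when individuals see
the last action, and infinite when they see the tally of all actions.

\section{Conclusion}\label{sec:conclusion}
The long-run conclusions of herding theory do not depend on an ordered record. A
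counter that never saturates forces a consensus and determines whether it can be
false, whatever else individuals see. The order matters for how quickly a false
consensus is corrected, because it distinguishes a fresh dissent from an old
mistake. Whether counting strictly lowers the exponent for every signal
distribution with polynomial tails remains open.

\begingroup
\small
\setlength{\bibsep}{2pt}
\endgroup

\clearpage
\appendix
\begin{center}\Large\textbf{Appendix}\end{center}

\section{Consensus}
\subsection{Proof of the consensus theorem}
\begin{proof}[Proof of Theorem~\ref{thm:consensus}]
Fix a value $z$ with $\PP(Z=z)>0$, an action $a$, and an integer $M$. With minima
taken coordinatewise, let
\[
E_t=\{D_t\wedge M=z\wedge M\},\qquad E=\{Z\wedge M=z\wedge M\}.
\]
On every path, $\ind_{E_t}=\ind_E$ for all large $t$. For $a'\in A$ put
$\Delta(a')=u(a',\theta)-u(a,\theta)$, and define
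\[
\delta_{t,m}(a')=\EE\bigl[\Delta(a')\,;\ E_{t-1},\ D_{t-1}(a')=m,\ a_t=a'\bigr].
\]
The event in this expectation is known to individual $t$, and on it she prefers
$a'$ to $a$. Hence $\delta_{t,m}(a')\ge0$.

\emph{Summing by rank.} Let $n_m=K_{m+1}-K_m$, and let $V_m$ be the number of
dates $t$ at which $E_{t-1}$ holds, $D_{t-1}(a')=m$, and $a_t=a'$. Then
$0\le V_m\le n_m$. If $Z(a')<\infty$, then $V_m=0$ for large $m$. If
$Z(a')=\infty$, exactly $n_m$ dates have $D_{t-1}(a')=m$ and $a_t=a'$, and all of
them exceed $K_m$. For large $m$, therefore, $V_m=n_m\ind_E$. By bounded
convergence,
\begin{equation}\label{eq:rank}
\frac1{n_m}\sum_t\delta_{t,m}(a')=\EE\Bigl[\Delta(a')\frac{V_m}{n_m}\Bigr]
\ \longrightarrow\ c(a'):=\EE\bigl[\Delta(a')\,;\ E,\ Z(a')=\infty\bigr].
\end{equation}
In particular $c(a')\ge0$. If $t\le K_J$, then $D_{t-1}(a')<J$ for every $a'$.
All terms are nonnegative and $\sum_{m<J}n_m=K_J$, so \eqref{eq:rank} gives
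\begin{equation}\label{eq:upper}
\frac1{K_J}\sum_{t\le K_J}\EE[\Delta(a_t);E_{t-1}]
\le\frac1{K_J}\sum_{a'}\sum_{m<J}\sum_{t\ge1}\delta_{t,m}(a')
\ \longrightarrow\ \sum_{a'}c(a')
\end{equation}
as $J\to\infty$.

\emph{Using the signal.} Fix $s:S\to A$ and let
$G_s(\theta)=\int[u(s(x),\theta)-u(a,\theta)]F_\theta(dx)$. Individual $t$ can
play $s(x_t)$ on $E_{t-1}$, and $x_t$ is independent of $E_{t-1}$ given $\theta$.
Thus
\[
\EE[\Delta(a_t);E_{t-1}]\ge\EE[G_s(\theta);E_{t-1}]\ \longrightarrow\ \EE[G_s(\theta);E].
\]
With \eqref{eq:upper}, this gives $\EE[G_s(\theta);E]\le\sum_{a'}c(a')$.

Now let $M\to\infty$, so that $E$ decreases to $\{Z=z\}$. Let
$I=\{a':z(a')=\infty\}$, the set of actions chosen infinitely often. We obtain,
for every $a\in A$,
\begin{align}
\EE[u(a',\theta)-u(a,\theta);Z=z]&\ge0\qquad\text{for each }a'\in I,\label{eq:opt}\\
\EE[G_s(\theta);Z=z]&\le\sum_{a'\in I}\EE[u(a',\theta)-u(a,\theta);Z=z].\label{eq:value}
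\end{align}
Take $a\in I$. Exchanging $a$ and $a'$ in \eqref{eq:opt} shows that each term on
the right of \eqref{eq:value} is zero. So \eqref{eq:cascade} holds for the law of
$\theta$ given $Z=z$. Since $Z$ has countably many values, the first claim
follows.

Under Assumption~\ref{ass:ties}, $I$ is a singleton, which is (i). For (ii), let
$a^*$ be optimal in almost every state given $Z=z$. By \eqref{eq:opt}, each
$a'\in I$ does as well as $a^*$ in expectation, and so is also optimal in almost
every such state. Actions outside $I$ are chosen finitely often.
\end{proof}

\subsection{Bounded signals and failing displays}
\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
Fix $\omega$ and an infinite action sequence. Let $B_t\subseteq S$ be the set of
signals at which individual $t$ departs from the sequence, given that her
predecessors followed it. In state $\theta$ the sequence has conditional
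probability $\prod_t(1-F_\theta(B_t))$. This is positive exactly when each factor
is positive and $\sum_tF_\theta(B_t)<\infty$. With bounded likelihood ratios,
neither condition depends on $\theta$. Integrating over $\omega$, a sequence has
positive probability in all states or in none. A herd is a countable union of
sequences, so the same is true of herds. By Theorem~\ref{thm:consensus}, some
herd has positive probability.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
In both parts, every finite record has positive probability in both states. This
follows by induction, because each public belief is then interior and signals are
unbounded.

(i) Let $B_t$ be the event that both counts have reached the last milestone by
date $t$. These events increase to an event $B$ with positive probability in both
states. The public belief on $B_t$ therefore converges to an interior limit. So
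on $B_t$, for large $t$, each action has conditional probability bounded away
from zero given the state and the past. By the conditional Borel--Cantelli lemma,
both actions recur almost surely on $B$.

(ii) Suppose $\PP(a_t\ne\theta)\to0$, and let $\eta=1/(2M)$. The share of $H$
converges in probability to one in state $H$ and to zero in state $L$. The public
belief at the top display, which is shown whenever the share exceeds $1-\eta$,
thus tends to one. Hence after some date $T$, an individual who sees the top
display endorses $L$ with probability at most $\eta/2$ in state $L$.

Condition on state $L$ and on the first $T$ endorsements being $H$. While the top
display is shown, the indicators of $L$ endorsements are dominated by independent
Bernoulli variables with mean at most $\eta/2$. By the strong law, with positive
probability their sum up to date $t$ is below $\eta t$ for every $t$. The share
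of $H$ then exceeds $1-\eta$ forever, a contradiction.
\end{proof}

\section{Reliability}
\begin{proof}[Proof of Theorem~\ref{thm:reliability}]
(i) By Theorem~\ref{thm:consensus}, one of the two herds occurs, with $X\le b$ on
$\mathcal L$ and $X\ge d$ on $\mathcal H$. Since $\EE X=\rho\in(b,d)$, both have
positive probability. The event $\mathcal L$ is determined by $Z$, so
$C_L=1-m_L\ge1-b$, where $m_L=\EE[X\mid\mathcal L]$.

(ii) We claim that the public odds at every reachable tally lie in
$[k/(\kappa R),k\kappa R]$. This holds initially. At odds $O\in(k/R,kR)$, the
tally together with an $H$ endorsement has odds
$O\,\EE_L[\lambda\mid\lambda\ge k/O]\in[O,k\kappa R]$. By symmetry, the tally
together with an $L$ endorsement has odds in $[k/(\kappa R),O]$. At other odds
the endorsement is certain and the odds are unchanged. A tally at the next date
is a disjoint union of at most two such events, so its odds lie between theirs.
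This proves the claim.

In each state, $\PP_\theta(N_t(L)=j)\to\PP_\theta(Z(L)=j)$. Hence on
$\{Z(L)=j\}$ the public belief converges to $X$, and likewise on $\{Z(H)=i\}$.
Together with (i), this gives the two intervals.

Let $m_H=\EE[X\mid\mathcal H]$. From
$\rho=\PP(\mathcal L)m_L+\PP(\mathcal H)m_H$ and $\rho e_H=\PP(\mathcal L)m_L$,
\[
e_H=\frac{m_L(m_H-\rho)}{\rho(m_H-m_L)},
\]
which increases in both $m_L$ and $m_H$, as in \citet{GHS2026}. If $\kappa=1$,
then $m_L=b$ and $m_H=d$. If $k(v_2)/k(v_1)\ge\kappa$, each interval for $v_2$
lies weakly above its counterpart for $v_1$, so both means weakly rise.
\end{proof}

\section{A polynomial rate}\label{app:poly}
\subsection{Masses and errors}
Call the tally with $i$ endorsements of $H$ and $j$ of $L$ the \emph{node}
$(i,j)$, in column $i$ and row $j$, at date $i+j$. An $H$ edge leads to the right
and an $L$ edge leads up. The \emph{mass} of a node, an edge, or any other event
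is the pair
\[
(f,g)=\bigl(\rho\,\PP_H(\text{event}),\ k(1-\rho)\,\PP_L(\text{event})\bigr).
\]
At a node of mass $(f,g)$, the individual chooses $H$ when $f\lambda\ge g$. Thus
every $H$ edge has $f\ge g$ and every $L$ edge has $f\le g$. The weighted error
$\eps_t=f(a_t=L)+g(a_t=H)$ is within a factor $k$ of $\PP(a_t\ne\theta)$. We have
\begin{equation}\label{eq:risk}
\eps_{t+1}=B_t-\sum_{\text{date }t}G,\qquad B_t=\sum_{\text{date }t}\min(f,g),
\end{equation}
where the sums run over nodes and $G\ge0$ is the reduction in weighted error that
the signal permits at a node. The gain $G$ is at most the $f$-mass of the node's
$H$ edge, and at most the $g$-mass of its $L$ edge. Below, $c$ and $C$ denote
positive constants that may change from line to line.

\subsection{Proof of the polynomial bound}
\begin{proof}[Proof of Proposition~\ref{prop:poly}]
Let $\bar\eps_t$ be the average of $\eps_1,\ldots,\eps_t$, so that
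$t\bar\eps_t=\int N_t(L)\,df+\int N_t(H)\,dg$. Imitating a random predecessor
shows that $B_t\le\bar\eps_t$. Hence $\eps_{t+1}\le\bar\eps_t$, and $\bar\eps_t$
is nonincreasing. We use three estimates.

First, at a node with $f\le g$, choosing $H$ when $\lambda\ge2g/f$ gains at least
$(f/2)\PP_H(\lambda\ge2g/f)$. By this and its mirror image,
$G\ge c\min(f,g)^{1+\gamma}(f+g)^{-\gamma}$. H\"older's inequality then gives,
for any set of nodes,
\begin{equation}\label{eq:holder}
\sum G\ge c\Bigl(\sum\min(f,g)\Bigr)^{1+\gamma}\Bigl(\sum(f+g)\Bigr)^{-\gamma}.
\end{equation}

Second, let $I\ge1$. Since $H$ edges have $g\le f$, the $g$-mass that first
reaches column $I$ after date $2I$ is at most $f(N_{2I}(H)<I)$. By Markov's
inequality, the $g$-mass that ever reaches column $I$ is at most
\[
g(N_{2I}(H)\ge I)+f(N_{2I}(L)>I)\le2\bar\eps_{2I}.
\]
Rows are symmetric. So at any date, the nodes with $\min(i,j)\ge I$ have
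$\sum(f+g)\le4\bar\eps_{2I}$.

Third, let $K\le n/2$. From date $n$ on, a path uses at most $K$ of the $H$ edges
leaving columns $i<K$. It uses none unless $N_n(L)>n/2$, an event of $f$-mass at
most $2\bar\eps_n$. Rows are again symmetric. So the nodes with $\min(i,j)<K$ and
dates at least $n$ have $\sum G\le4K\bar\eps_n$.

Let $M=\bar\eps_1>0$ and $0<\beta\le1/(2\gamma)$. Let $n$ be a power of two, and
suppose that $\bar\eps_K\le MK^{-\beta}$ for all powers of two $K\le n$. No
constant below depends on $n$ or $\beta$. For a power of two $K\le n/2$, consider
the nodes with $\lfloor K/2\rfloor\le\min(i,j)<K$. At each date they have
$\sum(f+g)\le CMK^{-\beta}$. Let $\omega_K$ be their contribution to $B_t$,
averaged over $n\le t<2n$. By \eqref{eq:holder} and the third estimate,
\[
\omega_K\le CMn^{-\beta}(K/n)^{(1-\beta\gamma)/(1+\gamma)}
\le CMn^{-\beta}(K/n)^{1/(2+2\gamma)}.
\]
We can therefore fix a negative power of two $\eta$, independent of $n$ and
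$\beta$, with $\sum_{K\le\eta n}\omega_K\le Mn^{-\beta}/4$. At each date the
remaining nodes have $\sum(f+g)\le CM(\eta n)^{-\beta}\le C'Mn^{-\beta}$.

If the remaining nodes contribute at most $Mn^{-\beta}/4$ to the average of
$B_t$, then the average of $\eps_{t+1}$ is at most $Mn^{-\beta}/2$. Otherwise,
\eqref{eq:holder} makes their average gain at least $\delta Mn^{-\beta}$ for a
constant $\delta\in(0,1/2]$, while $B_t\le\bar\eps_n\le Mn^{-\beta}$. In both
cases $\bar\eps_{2n}\le(1-\delta/2)Mn^{-\beta}$. Choosing $\beta$ with
$2^{-\beta}\ge1-\delta/2$ closes the induction, and the result follows by
monotonicity.
\end{proof}

\section{The exact exponent}
This appendix proves Theorem~\ref{thm:speed}, using the masses of
Appendix~\ref{app:poly}. Every node has $f,g>0$. The dynamics are symmetric in
the two labels, so we may assume $f\le g$ at the origin.

\subsection{A single node}
Put $h=(p,q)$, $\ell=(q,p)$, and $\sigma=q/p=\gamma/(1+\gamma)$. Define $\psi$ on
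$[0,1]$ parametrically by
\[
s=\frac{z^{1+\gamma}}{1+\gamma-\gamma z},\qquad
s+\psi(s)=\frac{z}{p(1+\gamma-\gamma z)},\qquad 0\le z\le1.
\]
Then $\psi(0)=0$ and $\psi(1)=\sigma$. Set $\psi(s)=\sigma$ for $s\ge1$, and let
$\Psi_w(y)=w\psi(y/w)$. Differentiation gives
\begin{equation}\label{eq:psi}
\frac{d(s+\psi)}{dz}=\frac{1+2\gamma}{(1+\gamma-\gamma z)^2},\qquad
\psi'(s)=\frac{1+2\gamma}{z^\gamma\bigl((1+\gamma)^2-\gamma^2z\bigr)}-1.
\end{equation}
The last denominator increases from $0$ to $1+2\gamma$. So $\psi$ is
nondecreasing, concave, and continuously differentiable on $(0,\infty)$. Since
$s\le z^{1+\gamma}\le(1+\gamma)s$, we have $\psi'(s)\le s^{-\sigma}$ everywhere
and $\psi'(s)\asymp s^{-\sigma}$ near zero.

\begin{lemma}\label{lem:node}
Write the mass of a node as $(f,g)=rh+w\ell$. Then $f\le g$ if and only if
$r\le w$. In that case the $H$ edge has mass $yh$ and the $L$ edge has mass
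$w\ell+(\Psi_w(y)-\sigma w)h$, where $y\in(0,w]$ is the unique solution of
\[
y+\Psi_w(y)=r+\sigma w.
\]
The mirror statement holds when $f\ge g$.
\end{lemma}
\begin{proof}
We have $f-g=(p-q)(r-w)$. Let $z=f/g\le1$. Solving for $w$ gives
$w=g(1+\gamma-\gamma z)$. By \eqref{eq:laplace}, the $H$ edge has mass
$(fpz^\gamma,gqz^{1+\gamma})=yh$ with $y=gz^{1+\gamma}$. Thus $y/w$ is the value
of $s$ at $z$, and $y+\Psi_w(y)=f/p=r+\sigma w$. The $L$ edge carries the
remaining mass.
\end{proof}

At such a node $G=(p-q)y$ and $y\le f$. So \eqref{eq:risk} gives
\begin{equation}\label{eq:compare}
2qB_t\le\eps_{t+1}\le B_t.
\end{equation}

\paragraph{The ordered record}
Lemma~\ref{lem:node}, \eqref{eq:risk}, \eqref{eq:holder}, and \eqref{eq:compare}
also apply with records in place of nodes. The last action is then observed, so
$B_{t+1}\le\eps_{t+1}\le B_t-cB_t^{1+\gamma}$, and hence $B_t=O(t^{-1/\gamma})$.
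Along the record $L,L,\ldots$, Lemma~\ref{lem:node} keeps $w$ fixed and
$f_t\le g_t$. Thus $g_t\ge w/(1+\gamma)$ and $f_{t+1}=f_t(1-p(f_t/g_t)^\gamma)$.
It follows that $f_{t+1}^{-\gamma}\le f_t^{-\gamma}+C$, and so
$B_t\ge f_t\ge ct^{-1/\gamma}$. This is the rate claimed for the ordered record.

\subsection{Removing rows and columns}
We return to the tally and dismantle the lattice one line at a time. Start with
$(I_0,J_0)=(0,0)$, and let $Q_n=\{(i,j):i\ge I_n,\ j\ge J_n\}$. If $f\le g$ at
$(I_n,J_n)$, step $n$ removes the first column of $Q_n$, so that
$(I_{n+1},J_{n+1})=(I_n+1,J_n)$. Otherwise it removes the first row. Write the
mass of the origin as $r_0h+w_0\ell$, and put $y^0=(r_0,0,0,\ldots)$ and
$\hat y^0=(w_0,0,0,\ldots)$. For a sequence $y=(y_j)_{j\ge0}$ and $j\ge-1$, let
$T(y,j)=\sum_{l>j}y_l$.

\begin{lemma}\label{lem:rays}
There are weights $w_0\ge w_1\ge\cdots>0$ and, for $n\ge1$, nonnegative,
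nonincreasing, summable sequences $y^n$ and $\hat y^n$ with the following
properties.
\begin{enumerate}
\item The mass entering $Q_n$ from the left in row $j\ge J_n$ is $y^n_jh$. The
mass entering from below in column $i\ge I_n$ is $\hat y^n_i\ell$. The other
entries of the two sequences are, taken together, $w_0,\ldots,w_{n-1}$.
\item Every node of a removed column has $f\le g$, and every node of a removed
row has $f\ge g$.
\item If step $n\ge0$ removes a column, then $\hat y^{n+1}=\hat y^n$ and
\begin{equation}\label{eq:tail}
T(y^{n+1},j)=T(y^n,j)+
\begin{cases}\Psi_{w_n}(y^{n+1}_j),&j\ge0,\\ \sigma w_n,&j=-1.\end{cases}
\end{equation}
If it removes a row, the two sequences exchange roles.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue by induction, setting $w_n=\max(y^n_{J_n},\hat y^n_{I_n})$. Abbreviate
$I=I_n$, $J=J_n$, $w=w_n$, and $y=y^n$. The node $(I,J)$ has mass
$y_Jh+\hat y^n_I\ell$, so $w>0$. By symmetry, suppose that step $n$ removes a
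column. Then $w=\hat y^n_I\ge y_j$ for all $j\ge J$.

Put $\tilde y_{J-1}=w$. Suppose that the node $(I,j)$, $j\ge J$, receives
$w\ell+(\Psi_w(\tilde y_{j-1})-\sigma w)h$ from below, as it does for $j=J$. It
receives $y_jh$ from the left, so its coefficient on $h$ is at most $y_j\le w$.
By Lemma~\ref{lem:node}, it has $f\le g$ and its $H$ edge has mass $\tilde y_jh$,
where
\begin{equation}\label{eq:rec}
\tilde y_j+\Psi_w(\tilde y_j)=y_j+\Psi_w(\tilde y_{j-1}).
\end{equation}
Its $L$ edge has the form supposed for the next node, so this holds along the
whole column.

If $y_j\le\tilde y_{j-1}$, then \eqref{eq:rec} gives
$y_j\le\tilde y_j\le\tilde y_{j-1}$. It follows that $y_{j+1}\le\tilde y_j$,
because $y_{j+1}\le y_j$ when $n\ge1$ and $y_{j+1}=0$ when $n=0$. Hence
$\tilde y$ is nonincreasing and at most $w$. Define $y^{n+1}_j=\tilde y_j$ for
$j\ge J$ and $y^{n+1}_j=y_j$ for $j<J$. The latter entries are earlier weights
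and so are at least $w$. Thus $y^{n+1}$ is nonincreasing, $w_{n+1}\le w_n$, and
(i) holds for $n+1$.

Summing \eqref{eq:rec} shows that $\tilde y$ is summable, and gives
\eqref{eq:tail} for $j\ge J$. It also shows that the entries from $J$ on gain
$\sigma w$ in total. This gives \eqref{eq:tail} for $j<J$, because
$\Psi_w(y_j)=\sigma w$ whenever $y_j\ge w$.
\end{proof}

Let $S_n=\sum_{j\ge J_n}y^n_j+\sum_{i\ge I_n}\hat y^n_i$. By the lemma,
$S_{n+1}=S_n-(1-\sigma)w_n$. Each node of date $t$ lies in a column or row removed
by step $t$, to the left of $Q_{t+1}$ or below it. By
Theorem~\ref{thm:consensus}(ii), in state $H$ a path at a node on the left almost
surely enters $Q_{t+1}$ from the left. Conversely, every path entering from the
left was at such a node at date $t$. The same holds for state $L$ and entry from
below. Part (ii) of the lemma then gives $B_t=pS_{t+1}$. Since $B_t\to0$ by
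Proposition~\ref{prop:poly} and \eqref{eq:compare}, we conclude that $S_n\to0$
and
\begin{equation}\label{eq:Bt}
B_t=p(1-\sigma)\sum_{n>t}w_n.
\end{equation}

\subsection{An approximate renewal equation}
Let $\nu(d\xi)=-\psi''(\xi)\,d\xi$ on $(0,1)$, so that
$\psi(s)=\int\min(s,\xi)\,\nu(d\xi)$. For $\phi>0$, define
\[
W(\phi)=\sum_{n\ge1}\min(w_n,\phi),\qquad
\widehat W(\phi)=\sum_{n\ge1}\Psi_{w_n}(\phi)=\int\xi\,W(\phi/\xi)\,\nu(d\xi).
\]
Both functions are bounded and concave.

\begin{lemma}\label{lem:renewal}
We have $W(\phi)>\widehat W(\phi)$ for all $\phi>0$. There is a constant $C$ such
that, for all sufficiently small $\phi$ and all $\delta\in(0,1/2]$,
\[
W(\phi)\le(1+4\delta)\widehat W(\phi)+C\delta^{-1}\phi^{1-\sigma}\log(1/\phi).
\]
\end{lemma}
\begin{proof}
For a nonnegative nonincreasing sequence $y$, let
\begin{equation}\label{eq:legendre}
M(y)=\sum_j\min(y_j,\phi)=\min_{j\ge-1}\bigl\{T(y,j)+(j+1)\phi\bigr\}.
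\end{equation}
The minimum is attained at the last $j$ with $y_j\ge\phi$, or at $j=-1$ if there
is none. Put $M_n=M(y^n)+M(\hat y^n)$ for $n\ge1$. By Lemma~\ref{lem:rays}(i) and
$S_n\to0$, we have $M_n\to\min(w_0,\phi)+W(\phi)$.

\emph{Lower bound.} Evaluate \eqref{eq:tail} at the minimizer for the new
sequence. The added term is at least $\Psi_{w_n}(\phi)$, so
$M_{n+1}\ge M_n+\Psi_{w_n}(\phi)$ for $n\ge1$. Since
$M_1=\min(w_0,\phi)+M(y^1)$, we get $W\ge\widehat W+M(y^1)>\widehat W$.

\emph{Upper bound.} Because $\sum_nw_n<\infty$, some $D\ge w_0$ bounds the sums
of all the sequences $y^n$ and $\hat y^n$. Take $\phi<w_0$. Let
$\tau_m=\psi'(\phi/w_m)$ and $c_m=\Psi_{w_m}(\phi)-\tau_m\phi\ge0$. By concavity,
$\Psi_{w_m}(y)\le c_m+\tau_my$ for all $y\ge0$. Also
$\tau_m\le\bar\tau:=(w_0/\phi)^\sigma$. Put $\chi=1+\delta/\bar\tau$, so that
$\tau_m(\chi-1)\le\delta$ and $\chi\le1+\delta$. We claim that for all $j\ge-1$,
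\begin{equation}\label{eq:barrier}
T(y^n,j)\le C_n+D_n\chi^{-(j+1)},\qquad
C_n=\sum_mc_m,\quad D_n=D\prod_m\frac1{1-\tau_m(\chi-1)},
\end{equation}
where $m$ ranges over the column steps before $n$.

The claim holds for $n=0$, and it holds for $j=-1$ by the choice of $D$. A row
step changes nothing. At a column step, use induction on $j$. Since
$y^{n+1}_j=T(y^{n+1},j-1)-T(y^{n+1},j)$, equation \eqref{eq:tail} gives
\begin{align*}
(1+\tau_n)T(y^{n+1},j)&\le T(y^n,j)+c_n+\tau_nT(y^{n+1},j-1)\\
&\le(1+\tau_n)C_{n+1}+(D_n+\tau_n\chi D_{n+1})\chi^{-(j+1)}.
\end{align*}
As $D_n+\tau_n\chi D_{n+1}=(1+\tau_n)D_{n+1}$, this proves \eqref{eq:barrier}.

Choose the smallest $j$ with $D_n\chi^{-(j+1)}\le\phi$. The bounds
$-\log(1-x)\le x/(1-\delta)$ for $0\le x\le\delta$ and
$\log\chi\ge(\chi-1)/(1+\delta)$ give
\[
j+1\le1+\frac{2\bar\tau}{\delta}\log\frac D\phi+\frac{1+\delta}{1-\delta}\sum_m\tau_m.
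\]
Inserting this $j$ in \eqref{eq:legendre}, and using
$(1+\delta)/(1-\delta)\le1+4\delta$, we obtain
\[
M(y^n)\le(1+4\delta)\sum_m\Psi_{w_m}(\phi)+2\phi+\frac{2\phi\bar\tau}{\delta}\log\frac D\phi.
\]
The same bound holds for $\hat y^n$, with row steps in place of column steps. Add
the two and let $n\to\infty$. Both $\phi\bar\tau$ and $\Psi_{w_0}(\phi)$ are
$O(\phi^{1-\sigma})$, which completes the proof.
\end{proof}

\subsection{Solving for the exponent}
For $\alpha\in(\sigma,1]$, let
$\Lambda(\alpha)=\int\xi^\alpha\nu(d\xi)=\int_0^1\alpha s^{\alpha-1}\psi'(s)\,ds$.
This function is continuous and strictly decreasing. It diverges as
$\alpha\downarrow\sigma$, and $\Lambda(1)=\sigma<1$. Changing variables to $z$
with \eqref{eq:psi} shows that $\Lambda(\alpha)+1$ is the left side of
\eqref{eq:alpha}. So \eqref{eq:alpha} has a unique root $\alpha$, and
$\Lambda(\alpha)=1$.

Let $\pi$ be the law of $-\log\xi$ when $\xi$ has law $\xi^\alpha\nu(d\xi)$. It
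has a positive density on $(0,\infty)$, and it has a finite mean because
$\Lambda$ is finite just below $\alpha$. Define
\[
U(x)=e^{(1-\alpha)x}W(e^{-x}),\qquad \Delta=U-\pi*U.
\]
Then $(\pi*U)(x)=e^{(1-\alpha)x}\widehat W(e^{-x})$. By Lemma~\ref{lem:renewal},
$\Delta$ is positive and continuous. Also $\Delta\le U\le Ce^{(1-\alpha)x}$.
Taking $\delta=e^{-\eta x}$ with $\eta=(\alpha-\sigma)/3$ in that lemma gives,
for large $x$,
\begin{equation}\label{eq:remainder}
\Delta(x)\le Ce^{-\eta x}\bigl(1+(\pi*U)(x)\bigr).
\end{equation}

We next show that $U$ is bounded. Let $\bar U(x)=\sup_{x'\le x}U(x')$ and
$\vartheta=\pi((0,1])<1$. On $[x-1,x]$ we have
$\pi*U\le\vartheta\bar U(x)+(1-\vartheta)\bar U(x-1)$. Inserting this in
$U=\pi*U+\Delta$ and \eqref{eq:remainder}, and rearranging, gives for large $x$
\[
\bar U(x)\le(1+Ce^{-\eta x})\bar U(x-1)+Ce^{-\eta x}.
\]
So $U$ is bounded. Hence $\Delta$ decays exponentially in both directions and,
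being continuous, is directly Riemann integrable. As $U$ vanishes at $-\infty$,
iteration yields $U=\sum_{n\ge0}\pi^{*n}*\Delta$.

The key renewal theorem \citep[Chapter~XI]{Feller1971} states that, for a
nonarithmetic law $\pi$ on $(0,\infty)$ with finite mean and a directly Riemann
integrable $\Delta$, this sum converges as $x\to\infty$ to $\int\Delta$ divided by
the mean of $\pi$. The limit is positive here, so $W(\phi)\sim C\phi^{1-\alpha}$
as $\phi\to0$.

Now $W(\phi)=\int_0^\phi\#\{n\ge1:w_n>s\}\,ds$. The monotone density theorem
\citep[Section~1.7]{BGT1987} states that a power-law asymptotic for an integral
may be differentiated when the integrand is monotone. Therefore
$\#\{n:w_n>s\}\asymp s^{-\alpha}$, that is, $w_n\asymp n^{-1/\alpha}$. By
\eqref{eq:Bt} and \eqref{eq:compare},
$\PP(a_t\ne\theta)\asymp t^{1-1/\alpha}=t^{-\beta}$.

It remains to show that $\beta<1/(2\gamma)$, or equivalently that $\alpha>2q$.
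Note that $2q\in(\sigma,1)$. At the value $2q$, the left side of
\eqref{eq:alpha} is $2\gamma\int_0^1\Gamma(z)\,dz$, where
$\Gamma(z)=z^{q-1}(1+\gamma-\gamma z)^{-1-2q}$. For $0<z<1$,
\[
\frac{d}{dz}\Bigl[z^q(1+\gamma-\gamma z)^{-2q}\Bigr]
=q(1+\gamma+\gamma z)\,\Gamma(z)<\gamma\,\Gamma(z).
\]
Integrating gives $\gamma\int_0^1\Gamma>1$. Thus $\Lambda(2q)>1$, and so
$\alpha>2q$. This completes the proof of Theorem~\ref{thm:speed}.\qed

\end{document}
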